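\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title{Almost Linear Complexity Estimation of Arbitrary Delay-Doppler Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delay-Doppler channel estimation asks for the delays, Doppler shifts and amplitudes of $m$ paths, given the echo of one sequence of length $N$. The \textit{flag method} finds them in $O(mN\log N)$ operations if the paths are in generic position. Its successors also need genericity, and spend order $m^2$ operations. We remove both restrictions. At constant signal-to-noise ratio, our randomized \textit{comb method} estimates every amplitude to within $O(\sqrt{\log N/N})$, which is optimal. It takes $O(N\log N)$ operations if $m\le N^{1-\varepsilon}$, and $O(N^{1+\varepsilon})$ operations with no assumption on $m$. Any accuracy $\theta\gg\log N/\sqrt{N\log\log N}$ is reached in $\theta^{-2}\log^{O(1)}N$ operations. In the absence of noise, our deterministic \textit{theta method} uses one explicit sequence to recover every channel with $m<N/2$ in $N\log^{O(1)}N$ exact operations. This range of $m$ is the largest possible.
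\end{abstract}

\section{\textbf{Introduction}}\label{Intro}

A radar, or a receiver that moves relative to its transmitter, hears a known signal as a sum of delayed and Doppler shifted copies. Recovering the shifts and their amplitudes is the task of \textit{channel estimation}. In this paper we show that it can be done in almost linear complexity, however many paths there are and wherever they lie.

Let $N$ be an odd prime, and let $\mathcal H$ be the Hilbert space of sequences $f:\Z_N\to\mathbb C$, with $\langle f,g\rangle=\sum_n f[n]\overline{g[n]}$. We write $e(t)=\exp(2\pi it/N)$. A point $v=(\tau,\omega)$ of the \textit{time-frequency plane} $V=\Z_N^2$ acts on $\mathcal H$ by the Heisenberg operator
\[
[\pi(v)f][n]=e(\omega n)f[n+\tau].
\]
Complexity means the number of exact arithmetic operations and comparisons. Roots of unity, and constants precomputed from $N$ alone, are taken as given. Logarithms are natural, and $\Ot(T)$ stands for $T\log^{O(1)}N$.

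\subsection{\textbf{Channel Estimation Problem}}

We use the model of \cite{FGHSS}. A \textit{channel} is a vector $x\in\mathbb C^V$ with $\sum_v|x_v|^2\le1$. The points of $\supp x$ are its \textit{paths}, and their number $m$ is its \textit{sparsity}. When $S\in\mathcal H$ is transmitted, the receiver gets
\begin{equation}\label{R}
R=HS+\mathcal W,\qquad H=\sum_{v\in V}x_v\pi(v).
\end{equation}
The sequence $S$ has unit energy. It may be random, with its random choices known to the receiver, and then we require $\E\|S\|^2=1$. As in \cite{FGHSS}, the noise-to-signal ratio is bounded. We assume only that $\mathcal W$ is independent of $S$ and that $\E\|\mathcal W\|^2\le1$. In particular, $\mathcal W$ may contain the signals of other users.

\begin{problem}[\textbf{Channel Estimation}]\label{CE}
Find a sequence $S$, and a fast algorithm that estimates $x$ from $R$.
\end{problem}

\subsection{\textbf{The Matched Filter and Flag Methods}}

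The \textit{matched filter} computes all $N^2$ numbers $\langle R,\pi(v)S\rangle$ for a pseudo-random $S$, in $O(N^2\log N)$ operations. Under a random model for the amplitudes it handles $N^{1-\varepsilon}$ paths \cite{FG3}. Compressed sensing recovers all channels with $m\le cN/\log^4N$ stably \cite{KMR}, by solving a problem in $N^2$ unknowns.

Fish, Gurevich, Hadani, Sayeed and Schwartz \cite{FGHSS} brought the cost down to $O(mN\log N)$. Their main theorem constructs \textit{flags}, sequences whose matched filter is concentrated on a line and has a peak on that line. The channel must be \textit{generic}: no two paths may lie on one shift of the line. Later designs of flags, such as \cite{ZS}, optimize the sidelobes. The \textit{cross method} of Fish and Gurevich \cite{FG1,FG2} uses two chirps and takes $O(N\log N+m^2)$ operations. Zachariah \cite{Z} combined chirps with the sparse FFT and reached $O(m\log^3N+m^2)$. To our knowledge these are the fastest methods for the noisy problem. They too require genericity, and the term $m^2$ is the cost of matching the lines found in one direction with those found in another.

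\subsection{\textbf{Example: A Channel That Is Never Generic}}

Let $r=\lceil\sqrt N\rceil$, and place paths at the points $(0,-j)$ and $(1,jr)$, $0\le j<r$. Their differences take every direction in $V$. So this channel, with only $2r$ paths, is generic for no line. At the same sparsity the term $m^2$ starts to exceed $N$. This leads to the following.

\begin{problem}[\textbf{Fast Estimation of Arbitrary Channels}]\label{FA}
Solve Problem \ref{CE} in almost linear complexity, with optimal accuracy, and with no assumption on the number or the positions of the paths.
\end{problem}

\subsection{\textbf{The Comb Method}}

We transmit a few \textit{combs}, each a sum of chirps with a common slope. Within one comb, the position of a chirp in the echo tells on which shifted line a path lies. The phases of the chirps spell out, in an error correcting code, where on that line it lies. No matching is needed.

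\begin{theorem}[\textbf{Noisy channels}]\label{Main}
There is an absolute constant $C$ with the following property. Let $0<\varepsilon,\delta<1$ and $N\ge N_0(\varepsilon,\delta)$. In each case below there are a random sequence $S$ and an algorithm such that, for every channel $x$ of the stated kind, with probability at least $1-\delta$ the algorithm lists the nonzero entries of a vector $\hat x$ with
\begin{equation}\label{goal}
\supp\hat x\subset\supp x,\qquad \max_{v\in V}|\hat x_v-x_v|\le\theta .
\end{equation}
\begin{enumerate}
\item \textit{Sparsity $m\le N^{1-\varepsilon}$.} Here $\theta=C\sqrt{\log N/(\varepsilon\delta N)}$, and the complexity is $O(N\log N)$.
\item \textit{All channels.} Here $\theta=C\sqrt{\log N/(\varepsilon\delta N)}$, and the complexity is $O(N^{1+\varepsilon})$.
\item \textit{All channels, sublinear complexity.} Here $\theta\le1$ is any number with $\theta\ge C\log N/\sqrt{\delta N\log\log N}$, and the complexity is $\Ot(\theta^{-2})$. The sequence does not depend on $\theta$.
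\end{enumerate}
The constants in the complexity bounds depend only on $\varepsilon$ and $\delta$.
\end{theorem}

\smallskip
Thus every path stronger than $\theta$ is found, and no false path is reported. Part 1 removes the factor $m$ and the genericity assumption from the result of \cite{FGHSS}. Part 2 solves Problem \ref{FA} in complexity $N^{1+\varepsilon}$, and finds up to order $N/\log N$ paths. For $m\ll N/\log^2N$ paths with amplitudes of order $m^{-1/2}$, Part 3 takes $\Ot(m)$ operations. This removes the term $m^2$ of \cite{Z}, at the price of a higher power of $\log N$. For the proof see Subsection \ref{P-Main}.

\begin{remark}[\textbf{Optimality}]
The accuracy in Parts 1 and 2 is optimal up to a constant, for every sequence and algorithm. Let the noise be white complex Gaussian, of variance $1/N$ per entry. Take one path, of amplitude $\alpha=\sqrt{\log N/N}$, at a uniformly random $v$. Given $S$, the mutual information between $v$ and $R$ is at most $N\alpha^2\,\E\|S\|^2=\log N$, while $v$ has entropy $2\log N$. By Fano's inequality, accuracy $\theta<\alpha/2$ is achieved with probability at most $1/2+o(1)$. The complexity in Part 3 is optimal up to logarithms, because the output may need order $\theta^{-2}$ entries.
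\end{remark}

\subsection{\textbf{The Theta Method}}

Without noise, one fixed sequence serves all channels in the largest possible range.

\begin{theorem}[\textbf{Noiseless channels}]\label{Exact}
Let $S$ be the sequence (\ref{Stheta}). There is a deterministic algorithm that recovers every channel with $m\le(N-1)/2$ exactly from $R=HS$, in $\Ot(N)$ operations. For no sequence does $HS$ determine all channels with $m\le(N+1)/2$.
\end{theorem}

\smallskip
Uniqueness in this range is known, for generic sequences \cite{LPW} and for periodized Gaussians \cite{AB}. The new statement is the almost linear complexity. For the proof see Subsection \ref{P-Exact}.

\begin{remark}[\textbf{What remains open}]
We do not obtain optimal accuracy and complexity $\Ot(N)$ simultaneously for all channels. When $m=N^{1-o(1)}$, Part 2 loses $N^{\varepsilon}$ in complexity, and Part 3 loses $\sqrt{\log N/\log\log N}$ in accuracy. Also, in Theorem \ref{Main} the channel is fixed before $S$ is drawn, and $\theta$ does not shrink when the noise is much weaker than the signal. Theorem \ref{Exact} makes no claim of numerical stability.
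\end{remark}

\subsection{\textbf{What is in this paper}}

\begin{itemize}
\item \textit{Section \ref{Tools}} recalls chirps and states two decoding tools.
\item \textit{Section \ref{Combs}} gives the comb sequences, their main property, and the comb algorithm.
\item \textit{Section \ref{Theta}} gives the theta sequence and its algorithm.
\item \textit{Section \ref{Proofs}} contains the proofs.
\end{itemize}

\section{\textbf{Chirps and Phase Decoding}}\label{Tools}

\subsection{\textbf{The Chirp Sequences}}

For each slope $c\in\Z_N$, the chirps
\[
f_{c,b}[n]=N^{-1/2}e(-2^{-1}cn^2+bn),\qquad b\in\Z_N,
\]
form an orthonormal basis. These are the Heisenberg sequences of \cite{HCM,FGHSS}. Expanding the square gives
\begin{equation}\label{shift}
\pi(v)f_{c,b}=e(b\tau-2^{-1}c\tau^2)\,f_{c,\,b+p_c(v)},\qquad p_c(v)=\omega-c\tau .
\end{equation}
We call the shifted line $\{u:p_c(u)=p\}$ \textit{row} $p$, and write $\tau_u$ for the delay of $u$. By (\ref{shift}),
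\begin{equation}\label{X}
X_c(p,b):=\langle Hf_{c,b},f_{c,b+p}\rangle=\sum_{p_c(u)=p}x_u\,e(b\tau_u-2^{-1}c\tau_u^2).
\end{equation}
The points of a row have distinct delays. Hence, for uniform $b$,
\begin{equation}\label{E}
\E_b|X_c(p,b)|^2=E_c(p):=\sum_{p_c(u)=p}|x_u|^2,\qquad \E_b\|Hf_{c,b}\|^2=\sum_pE_c(p)\le1 .
\end{equation}

\subsection{\textbf{The Phase Code}}

Write $\|\cdot\|_{\mathbb T}$ for the distance to the nearest integer. The first tool recovers an element of $\Z_N$ from $O(\log N)$ phases, some of which are wrong. It is a concatenated form of Chinese remaindering with errors \cite{GRS}. The use of codes to locate large entries in sparse recovery appears in \cite{GLPS}.

\begin{lemma}[\textbf{Phase code}]\label{Code}
For large $N$ there are nonzero $\Delta_1,\dots,\Delta_d\in\Z_N$, with $\log N\le d=O(\log N)$, and a decoder of complexity $\Ot(1)$, with the following property. Given $\psi_1,\dots,\psi_d\in\mathbb R/\Z$, the decoder outputs a list that contains every $z\in\Z_N$ satisfying
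\[
\|\psi_j-\Delta_jz/N\|_{\mathbb T}\le1/100\quad\text{for all but at most $d/64$ indices $j$.}
\]
\end{lemma}

\subsection{\textbf{The Sparse Fourier Transform}}

The second tool is used only in Part 3 of Theorem \ref{Main}. It follows the hashing method of \cite{GMS,HIKP}. We include a proof because we need prime length and an entrywise bound.

\begin{lemma}[\textbf{Sparse FFT}]\label{SFFT}
Let $\|F\|\le1$, $r[b]=\langle F,f_{0,b}\rangle$, and $0<\theta\le1$. In $\Ot(\theta^{-2})$ operations a randomized algorithm lists the nonzero entries of a vector $\tilde r$ such that $\max_b|\tilde r[b]-r[b]|\le\theta$ with probability at least $1-N^{-2}$.
\end{lemma}

\smallskip
The two lemmas are proved in Subsections \ref{P-Code} and \ref{P-SFFT}.

\section{\textbf{Sequence Design: Combs}}\label{Combs}

\subsection{\textbf{The Comb Sequence}}

The design has two integer parameters $L,K\ge1$. Put $M=K^3$ and $D=Ld$, and assume $L,M\le N$. All choices below are uniform and independent.

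There are $L$ \textit{combs}. The \textit{comb data} of each one are
\[
c,\sigma_0\in\Z_N,\qquad \sigma,o\in\Z_N^2 .
\]
A comb has $d$ \textit{blocks}. For its $j$-th block choose $b\in\Z_N$, and for $t\in\{0,1\}$ and $1\le k\le K$ choose a sign $\chi_{tk}=\pm1$ and a vector $\lambda_{tk}\in\{0,\dots,M-1\}^2$. The block is
\[
B=\sum_{t,k}\chi_{tk}f_{c,\beta_{tk}},\qquad \beta_{tk}=b+t\Delta_j\sigma_0+\lambda_{tk}\cdot\sigma .
\]
We transmit the normalized sum of all $D$ blocks,
\[
S=(2KD)^{-1/2}\sum_BB .
\]
Chirps from different blocks have mean square inner product $1/N$. Averaging over the signs, we see that $\|S\|^2$ has mean $1$ and variance at most $2/N+2/D$.

When $K=1$, all $\lambda_{tk}$ vanish and a block is just a pair of parallel chirps. Larger $K$ is used only in Part 2, where it separates paths that share a row.

\subsection{\textbf{The Measurements}}

Let $w=\lceil N/(2000M)\rceil$. The \textit{cells} of a comb are the points of
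\[
\Gamma=o+\{0,w,2w,\dots,(\lceil N/w\rceil-1)w\}^2\subset\Z_N^2 .
\]
There are $O(M^2)$ of them. Let $r_c[b]=\langle R,f_{c,b}\rangle$; this vector is the FFT of the dechirped echo. For a block, a row $p$ and a cell $\xi$, define
\begin{equation}\label{y}
y_t(p,\xi)=\frac{\sqrt{2KD}}{K}\sum_{k}\chi_{tk}\,e(-\lambda_{tk}\cdot\xi)\,r_c[p+\beta_{tk}],\qquad t=0,1 .
\end{equation}
For $K=1$ this does not depend on $\xi$, and we ignore the cells.

Let $v=(\tau,\omega)$. Represent $\tau\sigma-o$ in $\{0,\dots,N-1\}^2$, and let $\rho(v)\in\{0,\dots,w-1\}^2$ be its coordinatewise remainder modulo $w$. The \textit{cell of} $v$ is $\xi(v)=\tau\sigma-\rho(v)\in\Gamma$. The \textit{gain} of a block at $v$ is
\[
G_t(v)=e\big((b+t\Delta_j\sigma_0)\tau-2^{-1}c\tau^2\big)\,g_t(\rho(v)),\qquad g_t(\rho)=\frac1K\sum_ke(\lambda_{tk}\cdot\rho).
\]
By the choice of $w$,
\begin{equation}\label{g}
|g_t(\rho(v))-1|\le4\pi M(w-1)/N<1/100 .
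\end{equation}

\subsection{\textbf{The Comb Property}}

Fix $\eta>0$. A block is \textit{accurate} at $v$ if
\[
|y_t(p_c(v),\xi(v))-x_vG_t(v)|\le4\eta,\qquad t=0,1 .
\]
A comb is \textit{reliable} at $v$ if $\sigma_0\ne0$ and all but at most $d/64$ of its blocks are accurate at $v$. The next theorem takes the place of the flag property of \cite{FGHSS}.

\begin{theorem}[\textbf{Comb property}]\label{CP}
There are absolute constants $A,C_0\ge1$ with the following property. Let $\nu^2=6/\delta$ and $\eta^2\ge A\nu^2D/N$, and put
\[
q=\begin{cases}C_0\big(1+\min(m,\eta^{-2})\big)/N,&K=1,\\ C_0/K,&K>1.\end{cases}
\]
Assume that $(16q)^{L/4}\le N^{-4}$. Then, with probability at least $1-\delta/2-O(N^{-2})$, all of the following hold.
\begin{enumerate}
\item \textit{Energy.} $\|R\|\le\nu$.
\item \textit{Reliability.} At every $v\in V$, at least $3L/4$ of the combs are reliable.
\item \textit{Quiet rows.} If $K=1$, then in each comb there are at most $(2d+1)m$ rows $p$ for which $|y_0(p)|>2\eta$ in more than half of the blocks.
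\end{enumerate}
\end{theorem}

\smallskip
The proof is in Subsection \ref{P-CP}.

\subsection{\textbf{The Comb Algorithm}}

\step{1} Compute $r_c$ for every comb.

\step{2} Go over the combs with $\sigma_0\neq0$, and over their rows $p$ and cells $\xi$. If $|y_0(p,\xi)|>5\eta$ in more than half of the blocks, give the $d$ numbers $\psi_j=\arg(y_1\overline{y_0})/2\pi$ to the decoder of Lemma \ref{Code}. Each $z$ in its list yields a \textit{candidate} $(\tau,p+c\tau)$, with $\tau=\sigma_0^{-1}z$.

\step{3} For each candidate $v$, let $\tilde x_v$ be the median of $y_0(p_c(v),\xi(v))/G_0(v)$ over all $D$ blocks, taken separately in the real and imaginary parts. Output $\hat x_v=\tilde x_v$ if $|\tilde x_v|>9\eta$. All other entries of $\hat x$ are zero.

\smallskip
The median in Step 3 is the estimator of the count sketch \cite{CCF}.

\section{\textbf{Sequence Design: Theta Functions}}\label{Theta}

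\subsection{\textbf{The Theta Sequence}}

For $n\in\Z_N$ and $z\in\mathbb C$ put
\[
\Theta_n(z)=\sum_{k\equiv n\ (N)}\exp(-\pi k^2/N+2\pi ikz).
\]
Up to a normalization, which plays no role without noise, we transmit
\begin{equation}\label{Stheta}
S[n]=\Theta_n(z_0),\qquad z_0=N^{-2}.
\end{equation}
For $v=(\tau,\omega)$ with $0\le\tau,\omega<N$, shifting the summation index gives
\begin{equation}\label{ev}
[\pi(v)S][n]=\kappa_\tau\Theta_n(P_v),\qquad P_v=z_0+\frac{\omega+i\tau}{N},\qquad \kappa_\tau=\exp(-\pi\tau^2/N+2\pi i\tau z_0).
\end{equation}
This link between periodized Gaussians and analytic functions on a torus underlies \cite{AB}. We use it to read $R$ as a syndrome of a code on the elliptic curve $\mathbb C/(\Z+i\Z)$.

\subsection{\textbf{The Locator}}

The function $\vartheta(z)=\sum_{k\in\Z}\exp(-\pi k^2+2\pi ikz)$ vanishes, to first order, exactly at $O=(1+i)/2$ and its lattice translates. Let $\wp$ be the Weierstrass function of $\Z+i\Z$, and put $X=\wp(z-O)$ and $Y=\wp'(z-O)$. Then $Y^2=4X^3-g_2X$.

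Let $\Lc(a)$ be the space of elliptic functions with no pole except one of order at most $a$ at $O$. It has the basis $X^l$ ($2l\le a$), $X^lY$ ($2l+3\le a$), and its dimension is $a$ for $a\ge1$.

Both $\Theta_n$ and $\vartheta^N$ have period $1$, and both are multiplied by $\exp(\pi N-2\pi iNz)$ under $z\mapsto z+i$. The $\Theta_n$ are linearly independent, since their Fourier supports are disjoint. So the functions $h_n=\Theta_n/\vartheta^N$ form a basis of $\Lc(N)$. The echo $R=HS$ defines a linear functional $\Lambda$ on $\Lc(N)$ by $\Lambda(h_n)=R[n]$. By (\ref{ev}),
\begin{equation}\label{Lam}
\Lambda(f)=\sum_{v\in\supp x}\mu_vf(P_v),\qquad \mu_v=x_v\kappa_\tau\vartheta(P_v)^N .
\end{equation}

Let $m_0=(N-1)/2$. A \textit{locator} is a nonzero $\varphi\in\Lc(m_0+1)$ with
\begin{equation}\label{key}
\Lambda(\varphi f)=0\quad\text{for all }f\in\Lc(m_0).
\end{equation}
This is the usual key equation for decoding algebraic-geometric codes \cite{SV}. The offset $z_0$ makes it work all the way up to $m=m_0$.

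\begin{lemma}[\textbf{Locator}]\label{Loc}
The $N^2$ numbers $X(P_v)$ are finite and distinct. If $m\le m_0$, then $\varphi\in\Lc(m_0+1)$ satisfies (\ref{key}) if and only if $\varphi(P_v)=0$ for every $v\in\supp x$.
\end{lemma}

\smallskip
The proof is in Subsection \ref{P-Loc}.

\subsection{\textbf{The Theta Algorithm}}

\step{1} Compute the values of $\Lambda$ on the basis $X^l$, $X^lY$ of $\Lc(N)$.

\step{2} Find a locator $\varphi=A_0(X)+A_1(X)Y$ of least pole order.

\step{3} Find the set $Z$ of all $v$ for which $X(P_v)$ is a root of $Q=A_0^2-A_1^2\cdot(4X^3-g_2X)$.

\step{4} Solve $\sum_{v\in Z}\mu_vX(P_v)^l=\Lambda(X^l)$, $0\le l<|Z|$, and output $x_v=\mu_vh_0(P_v)/S[\tau_v]$.

\section{\textbf{Proofs}}\label{Proofs}

\subsection{\textbf{Proof of Theorem \ref{CP}}}\label{P-CP}

We use the Chernoff bound in the following form. Suppose that $d$ events are revealed one at a time, and that their conditional probabilities are bounded by constants whose average is at most $\gamma<1/192$. Then
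\begin{equation}\label{Ch}
\Pr(\text{at least $d/192$ of them occur})\le(192\exp(1)\gamma)^{d/192}\le N^{-7}.
\end{equation}
Here $\gamma$ is an absolute constant, fixed so that the last inequality holds for $d\ge\log N$. We take $A=30/\gamma$. In Steps 1--3 we condition on the data of all the combs. The blocks are then independent.

\step{1} \textit{The partial sums of the echo are bounded.} Order the $D$ blocks, and put $U_B=(2KD)^{-1/2}HB$. These vectors have mean zero. Averaging over the signs and using (\ref{E}) gives $\E\|U_B\|^2\le1/D$. Write
\[
R=F_B^-+U_B+F_B^+,\qquad F_B^-=\mathcal W+\sum_{B'<B}U_{B'},\qquad F_B^+=\sum_{B'>B}U_{B'} .
\]
The vectors $F_B^-$, followed by $R$, form a martingale, and $\E\|R\|^2\le2$. The vectors $F_B^+$, read backwards, form a martingale with second moments at most $1$. By Doob's inequality, outside an event of probability $3/\nu^2=\delta/2$, all these vectors have norm at most $\nu$. This includes Property 1.

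\step{2} \textit{The noise and the other blocks contribute little.} Fix a comb, a row $p$ and a cell $\xi$. For a block $B$ of this comb, (\ref{y}) reads $y_t=\langle R,T_t\rangle$, where
\[
T_t=\frac{\sqrt{2KD}}{K}\sum_k\chi_{tk}\,e(\lambda_{tk}\cdot\xi)\,f_{c,p+\beta_{tk}} .
\]
The signs are independent and each $\beta_{tk}$ is uniform. So $\E|\langle F,T_t\rangle|^2=2D\|F\|^2/N$ for every fixed $F$. If $\|F\|\le\nu$, this is at most $2\eta^2/A$. Consequently, given $\mathcal W$ and the earlier blocks, the event
\[
\|F_B^-\|\le\nu\quad\text{and}\quad\max_t|\langle F_B^-,T_t\rangle|>\eta
\]
has probability at most $4/A\le\gamma$. The same holds for $F_B^+$, given the later blocks. Apply (\ref{Ch}) once forwards and once backwards. Outside the event of Step 1 and a further event of probability $2N^{-7}$, we get
\begin{equation}\label{out}
\max_t|y_t-\langle U_B,T_t\rangle|\le2\eta\quad\text{for all but at most $2d/192$ blocks of the comb.}
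\end{equation}

\step{3} \textit{The block itself.} By (\ref{X}),
\begin{equation}\label{self}
\langle U_B,T_t\rangle=\frac1K\sum_k\sum_{t',k'}\chi_{tk}\chi_{t'k'}\,e(-\lambda_{tk}\cdot\xi)\,X_c(p+\beta_{tk}-\beta_{t'k'},\beta_{t'k'}).
\end{equation}
Now fix $v$, and take $p=p_c(v)$ and $\xi=\xi(v)$. The terms with $(t',k')=(t,k)$ sum to $x_vG_t(v)+I_t$, where
\[
I_t=\sum_{u\ne v,\ p_c(u)=p}x_u\,e\big((b+t\Delta_j\sigma_0)\tau_u-2^{-1}c\tau_u^2\big)\,g_t(\tau_u\sigma-\xi).
\]
Denote the sum of the remaining terms by $J_t$.

Average over $b$ and the $\lambda$'s, and use Chebyshev's inequality. Since $\min(1,\cdot)$ is subadditive,
\[
\Pr(|I_t|>\eta)\le Z_1:=\sum_{u\ne v,\ p_c(u)=p}\min\big(1,\ \eta^{-2}|x_u|^2\,\E_\lambda|g_0(\tau_u\sigma-\xi)|^2\big).
\]

In $J_t$, each product of two distinct signs occurs at most twice, and the differences $\beta_{tk}-\beta_{t'k'}$ do not involve $b$. Put $E^*(p')=\min(K^2,E_c(p')/\eta^2)$. Averaging over the signs and $b$, we obtain from (\ref{E})
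\begin{align*}
\Pr(\max_t|J_t|>\eta\mid\lambda)&\le\min\Big(1,\ \frac{2}{K^2\eta^2}\sum_{(t,k)\ne(t',k')}E_c(p+\beta_{tk}-\beta_{t'k'})\Big)\\
&\le\frac2{K^2}\sum_{(t,k)\ne(t',k')}E^*(p+\beta_{tk}-\beta_{t'k'}).
\end{align*}
The sum has at most $4K^2$ terms. Consider the random vector
\[
a=\big((t-t')\Delta_j,\ \lambda-\lambda'\big)\in\Z_N^3 .
\]
Here $j$ is uniform, $(t,k),(t',k')$ is a uniform ordered pair of distinct indices, and $\lambda,\lambda'$ are uniform in $\{0,\dots,M-1\}^2$, all independently. Put
\[
Z_2=\E_a\,E^*\big(p+a\cdot(\sigma_0,\sigma)\big).
\]
Then the average over $j$ of $\Pr(\max_t|J_t|>\eta)$ is at most $8Z_2$.

Call the comb \textit{good} at $v$ if $\sigma_0\ne0$ and $Z_1,Z_2\le\gamma/10$. This depends only on its comb data. For a good comb we have $2Z_1+8Z_2\le\gamma$. By (\ref{Ch}), except with probability $N^{-7}$, all but at most $d/192$ of its blocks satisfy $|I_t|,|J_t|\le\eta$ for both $t$. Together with (\ref{out}), this makes the comb reliable at $v$.

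\step{4} \textit{A comb is good at $v$ with probability at least $1-q$.} We now average over the comb data. The event $\sigma_0=0$ has probability $1/N$.

Consider $Z_1$. A point $u\ne v$ lies in the row of $v$ with probability at most $1/N$, and only if $\tau_u\ne\tau_v$. The remainder $\rho(v)$ is a function of $\tau_v\sigma-o$, so it is independent of $(c,\sigma)$. Hence, given $c$,
\[
\tau_u\sigma-\xi=(\tau_u-\tau_v)\sigma+\rho(v)
\]
is uniform in $\Z_N^2$. By orthogonality of characters, the mean of $|g_0|^2$ at this point equals $K^{-2}\sum_{k,k'}\Pr(\lambda_{0k}=\lambda_{0k'})\le2/K$. By concavity of $\min(1,\cdot)$,
\[
\E Z_1\le\frac1N\sum_u\min\Big(1,\frac{2|x_u|^2}{K\eta^2}\Big)\le\frac1N\min\Big(m,\frac2{K\eta^2}\Big).
\]
Since $N\eta^2\ge1$, Markov's inequality gives $\Pr(Z_1>\gamma/10)\le q/3$ if $C_0$ is large.

Consider $Z_2$, and condition on $c$. The mean $\bar E$ of $E^*$ over $\Z_N$ satisfies
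\[
\bar E\le\min(K^2m,\eta^{-2})/N\le\gamma/30 .
\]
For $a\ne0$, the number $a\cdot(\sigma_0,\sigma)$ is uniform in $\Z_N$. If $K=1$, then $a=(\pm\Delta_j,0,0)\ne0$. So $\E Z_2=\bar E$, and Markov's inequality gives $\Pr(Z_2>\gamma/10)\le q/3$.

Let $K>1$. We may assume $K^{-4}\le\gamma/30$, since otherwise $q\ge1$ for large $C_0$. The value $a=0$ contributes at most $K^2/M^2=K^{-4}$ to $Z_2$. The rest, $Z_2'$, has mean at most $\bar E$.

To bound its variance, note that linearly independent $a,a'$ give independent values of $a\cdot(\sigma_0,\sigma)$ and $a'\cdot(\sigma_0,\sigma)$. Fix $a\ne0$, and let $a'$ be a fresh copy of the random vector. The three coordinates of $a'$ are independent, and each of the last two takes any given value with probability at most $1/M$. If $a'$ is a multiple of $a$, then one coordinate of $a'$, in a position where $a$ is nonzero, determines the others. So this happens with probability at most $1/M$. Every covariance is at most $K^2\bar E$, and therefore
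\[
\operatorname{Var}Z_2'\le K^2\bar E/M\le1/K .
\]
Chebyshev's inequality gives $\Pr(Z_2>\gamma/10)\le(30/\gamma)^2/K\le q/3$.

\step{5} \textit{Conclusion.} The combs are independent. So more than $L/4$ of them fail to be good at $v$ with probability at most $2^Lq^{L/4}\le N^{-4}$. Take a union bound over the $N^2$ points for this event, and over the at most $N^3$ pairs of a comb and a point for the events of Steps 2 and 3. This gives Property 2.

Finally, let $K=1$. The sum (\ref{self}) vanishes in every block of a comb unless one of the rows $p$, $p\pm\Delta_j\sigma_0$ contains a path. This leaves at most $(2d+1)m$ values of $p$. For the other rows, (\ref{out}) and a union bound give Property 3. Theorem \ref{CP} is proved.

\subsection{\textbf{Proof of Theorem \ref{Main}}}\label{P-Main}

\subsubsection{\textbf{Correctness}}

Assume the conclusions of Theorem \ref{CP}. To cover Part 3, we allow the algorithm an additional error of at most $\eta$ in each $y_t$. Accurate blocks then have error at most $5\eta$.

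At any $v$, at least a fraction $\frac34\cdot\frac{63}{64}>\frac12$ of all blocks are accurate. For these, (\ref{g}) gives $|y_0/G_0-x_v|\le6\eta$. Hence $|\tilde x_v-x_v|\le6\sqrt2\,\eta<9\eta$ for every candidate. It follows that $\supp\hat x\subset\supp x$, and that $|\hat x_v-x_v|\le18\eta$ for every candidate.

Now let $|x_v|\ge500\eta$, and take a comb that is reliable at $v$. In its accurate blocks,
\[
y_t(p_c(v),\xi(v))=x_v\,e\big((b+t\Delta_j\sigma_0)\tau-2^{-1}c\tau^2\big)(1+\zeta_t),\qquad|\zeta_t|\le1/50 .
\]
So the test in Step 2 of the algorithm is passed. In these blocks
\[
\|\psi_j-\Delta_j\sigma_0\tau/N\|_{\mathbb T}\le\arcsin(1/50)/\pi<1/100 .
\]
By Lemma \ref{Code} the decoder lists $\sigma_0\tau$, so $v$ is a candidate. This proves (\ref{goal}) with $\theta=500\eta$.

\subsubsection{\textbf{Parameters and Complexity}}

Take $\eta=\theta/500$. As $D=O(L\log N)$, the hypothesis on $\eta$ in Theorem \ref{CP} holds in each case below if $C$ is large. We assume throughout that $N\ge N_0(\varepsilon,\delta)$.

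\smallskip\noindent\textit{Part 1.} Take $K=1$ and $L=\lceil32/\varepsilon\rceil$. Then $16q\le N^{-\varepsilon/2}$, so Theorem \ref{CP} applies. Step 1 consists of $L$ FFTs, and the tests in Step 2 cost $O(LNd)$. By Property 3, only $\Ot(m)$ rows reach the decoder. Each yields $\Ot(1)$ candidates, and each candidate costs $\Ot(1)$. The total is $O(N\log N)+\Ot(m)=O(N\log N)$.

\smallskip\noindent\textit{Part 2.} Take $K=\lceil N^{\varepsilon/8}\rceil$ and $L=\lceil256/\varepsilon\rceil$. Then $M\le N$ and $16q\le N^{-\varepsilon/16}$, so Theorem \ref{CP} applies. There are $O(NK^6)$ pairs $(p,\xi)$. Each costs $\Ot(K)$, including Step 3 for its candidates. The total is $\Ot(NK^7)=O(N^{1+\varepsilon})$.

\smallskip\noindent\textit{Part 3.} Take $K=1$ and $L=\lceil32\log N/\log\log N\rceil$. Since $\eta^{-2}\le N/\log N$, we have $16q\le(\log N)^{-1/2}$, so Theorem \ref{CP} applies. In Step 1, apply Lemma \ref{SFFT} to $F[n]=e(2^{-1}cn^2)R[n]/\nu$, with accuracy $\eta/(\nu\sqrt{2D})$. Property 1 gives $\|F\|\le1$. Except with probability $LN^{-2}$, every $y_t$ changes by at most $\eta$. The approximations of the $r_c$ have $\Ot(\theta^{-2})$ nonzero entries, and we keep them in sorted lists. Only rows with some nonzero $y_0$ need to be tested, and there are $\Ot(\theta^{-2})$ of these. The total is $\Ot(\theta^{-2})$.

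\smallskip
In every case the failure probability is at most $\delta/2+O(LN^{-2})\le\delta$. Theorem \ref{Main} is proved.

\subsection{\textbf{Proof of Lemma \ref{Code}}}\label{P-Code}

Put $Q=\lceil\log^2N\rceil$, $n_1=\lceil4\log N/\log Q\rceil$ and $n_2=\lceil16\log(2Q)\rceil$. For large $N$ we can choose $n_1$ distinct primes $\ell\in[Q,2Q]$.

For each $\ell$, choose a list of $n_2$ numbers $a\in\{1,\dots,\ell-1\}$ such that, for every $s\not\equiv0\pmod\ell$, at least $n_2/4$ of them satisfy $\|as/\ell\|_{\mathbb T}\ge1/5$. A random $a$ satisfies this inequality with probability at least $1/2$. By Hoeffding's inequality, a random list fails with probability at most $\ell\exp(-n_2/8)<1/2$. A list can be checked in $\Ot(1)$ operations.

The $\Delta_j$ are the nearest integers to the $d=n_1n_2$ numbers $Na/\ell$. They are nonzero modulo $N$, and $\log N\le d=O(\log N)$. Let $z\in\{0,\dots,N-1\}$ be as in the lemma.

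\step{1} \textit{Coarse position.} Try every multiple $z_1$ of $\lceil N/50\rceil$ in $[0,N)$. For one of them, $s=z-z_1$ lies in $[0,N/50]$. Since $|\Delta_j/N-a/\ell|\le1/(2N)$, for all but at most $d/64$ indices we have
\begin{equation}\label{in}
\|\psi_j-\Delta_jz_1/N-as/\ell\|_{\mathbb T}\le1/50 .
\end{equation}

\step{2} \textit{Residues.} For each $\ell$, find by exhaustive search a residue that satisfies (\ref{in}), in place of $s$, for the most indices belonging to $\ell$. Suppose that $s$ itself violates fewer than $n_2/8$ of these conditions. Then every other residue violates more than $n_2/4-n_2/8$ of them, so the search returns $s\bmod\ell$. Hence at most $n_1/8$ of the residues found are wrong.

\step{3} \textit{Lifting.} Let $P\ge Q^{n_1}$ be the product of the primes, and let $y\in[0,P)$ have the residues found. The product $P_1$ of the primes with wrong residues is at most $(2Q)^{n_1/8}\le Q^{n_1/4}$. We have $P_1(y-s)=kP$ for an integer $k$. Since $Q^{n_1/2}\ge N^2$,
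\[
|y/P-k/P_1|=s/P<1/(2P_1^2).
\]
By Legendre's theorem, $k/P_1$ is one of the $O(\log N)$ continued fraction convergents of $y/P$. For each convergent $\kappa$, output $z_1+y-P\kappa$ if it is an integer in $[0,N)$. One of the outputs is $z$, and the lemma follows.

\subsection{\textbf{Proof of Lemma \ref{SFFT}}}\label{P-SFFT}

Let $J=\lceil A'\theta^{-2}\rceil$, with $A'$ a large absolute constant. If $J>N$, use the FFT. Otherwise choose $\sigma,o\in\Z_N$ uniformly, and put $G(t)=J^{-1}\sum_{n<J}\exp(2\pi int)$. For $h\in\Z_N$ define
\[
Y_h(\xi)=\frac{\sqrt N}{J}\sum_{n=0}^{J-1}F[h+n\sigma]\exp(-2\pi in\xi)=\sum_{b}r[b]\,e(bh)\,G(b\sigma/N-\xi).
\]
One FFT of length $2000J$ computes $Y_h$ on the grid $o/N+(2000J)^{-1}\Z$ modulo $1$.

Fix $b$. Round $b\sigma/N$ down to a grid point $\xi_b$, and let $\rho$ be the remainder. Then $|G(\rho)-1|<1/100$, and $\rho$ is independent of $\sigma$. For $b'\ne b$, the mean of $|G((b'-b)\sigma/N+\rho)|^2$ is $1/J$. So the error
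\[
\zeta_h=Y_h(\xi_b)-r[b]e(bh)G(\rho)
\]
satisfies $\E|\zeta_h|^2\le1/J$, for uniform $h$.

Choose $h_1,\dots,h_d$ uniformly. By Markov's inequality, with probability at least $1/2$, all but at most $d/64$ indices $j$ have $|\zeta_{h_j}|,|\zeta_{h_j+\Delta_j}|\le\theta/100$. Run the decoder of Lemma \ref{Code} on the numbers $\arg(Y_{h_j+\Delta_j}\overline{Y_{h_j}})/2\pi$, at every grid point. If $|r[b]|\ge\theta$, then in this event the run at $\xi_b$ lists $b$. After $O(\log N)$ independent repetitions, all such $b$ are listed except with probability $N^{-3}$.

For fresh $(\sigma,o,h)$, the number $Y_h(\xi_b)e(-bh)/G(\rho)$ is within $\theta/2$ of $r[b]$ with probability at least $3/4$. For each listed $b$, let $\tilde r[b]$ be the median, in the real and imaginary parts, over $O(\log N)$ trials common to all $b$. Put $\tilde r[b]=0$ for the other $b$. All errors are then at most $\theta$, except with probability $N^{-2}$. The complexity is $\Ot(J)$, as required.

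\subsection{\textbf{Proof of Lemma \ref{Loc}}}\label{P-Loc}

Let $\Omega=N^{-1}(\Z+i\Z)$. This lattice contains $2O$ and all the points $P_v-z_0$. It contains neither $2z_0$ nor $2m_0z_0=(N-1)/N^2$.

Hence $P_u+P_v-2O\notin\Z+i\Z$ for all $u,v$. Taking $u=v$ shows that $P_v\ne O$ on the curve. So $X(P_v)$ is finite, and $\mu_v\ne0$ on $\supp x$. As $\wp(z)=\wp(z')$ only for $z\equiv\pm z'$, the numbers $X(P_v)$ are distinct. In the same way, a sum of $m_0$ of the points $P_v-O$ is never in $\Z+i\Z$, since twice this sum is not in $\Omega$.

Consider the map from $\Lc(m_0)$ to $\mathbb C^m$ given by evaluation at the points $P_v$, $v\in\supp x$. If $m<m_0$, its kernel has dimension $m_0-m$ by the Riemann--Roch theorem. If $m=m_0$, its kernel is zero by Abel's theorem and the previous paragraph. In both cases the map is onto. By (\ref{Lam}), Condition (\ref{key}) is therefore equivalent to $\mu_v\varphi(P_v)=0$ for all $v\in\supp x$. The lemma follows.

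\subsection{\textbf{Proof of Theorem \ref{Exact}}}\label{P-Exact}

Any $N+1$ of the vectors $\pi(v)S$ are linearly dependent. Splitting a dependence into two halves, and scaling, gives two different channels with at most $(N+1)/2$ paths each and the same echo. This proves the last assertion.

For the algorithm we use four published results.
\begin{itemize}
\item[(a)] In size $O(N)$, polynomial multiplication, multipoint evaluation, and multiplication by a transposed Vandermonde matrix take $\Ot(N)$ operations. So does solving a transposed Vandermonde system with distinct nodes \cite{GG,KL}.
\item[(b)] A homogeneous linear system of size $O(N)$, made of a bounded number of Hankel blocks, is a matrix Hermite--Pad\'e problem. In $\Ot(N)$ operations one can decide whether it has a nonzero solution, and find one. No nonsingularity assumption is needed \cite{BL}.
\item[(c)] If a polynomial of degree $n\ge2$ has all its roots in the unit disc, they can all be approximated to within $2^{-b}$ in $n(\log n+\log b)^{O(1)}$ operations \cite{P}.
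\item[(d)] The inverse of $\wp$ is an elliptic integral of the first kind. At an argument of size $N^{O(1)}$, the duplication algorithm computes it to $O(\log N)$ digits in $\Ot(1)$ operations \cite{C}.
\end{itemize}

We also note that $\Theta_n$ has no real zero. Up to an exponential factor it equals $\sum_l\exp(-\pi Nl^2+2\pi il(Nz+in))$. At a zero of this series $\operatorname{Im}(Nz+in)\equiv N/2\pmod N$, which is impossible for real $z$ and odd $N$. In particular $\Theta_n(0)\ne0$ and $S[n]\ne0$.

We now go through the four steps of the algorithm.

\step{1} One FFT gives numbers $\gamma_j$ with $R[n]/\Theta_n(0)=\sum_j\gamma_je(nj)$. Since $\Theta_n(j/N)=e(nj)\Theta_n(0)$, the identity
\[
\Lambda(f)=\sum_{j=0}^{N-1}\gamma_j\,\vartheta(j/N)^Nf(j/N)
\]
holds for $f=h_n$, and hence on all of $\Lc(N)$. So the values $\Lambda(X^l)$ and $\Lambda(X^lY)$ are given by two transposed Vandermonde products, and (a) applies.

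\step{2} Fix $a\le m_0+1$, and write (\ref{key}) for $\varphi\in\Lc(a)$ in the monomial bases. The entries of the matrix are $\Lambda(X^{l+l'})$, $\Lambda(X^{l+l'}Y)$ and $\Lambda(X^{l+l'}Y^2)$. They are known from Step 1 and the equation of the curve, and they form at most four Hankel blocks. By (b) and binary search, we find the least $a$ that admits a locator, together with such a locator $\varphi$.

By Lemma \ref{Loc} and a dimension count, $a\le m+1$. The zeros of $\varphi$ are thus the points $P_v$, $v\in\supp x$, and at most one more point $P'$, counted with multiplicity. If $P'$ is present, Abel's theorem gives $P'-O\equiv-\sum_v(P_v-O)$. So every zero of $\varphi$ differs from $O$ by a nonzero point of order dividing $2N^2$.

\step{3} We have $Q(X(z))=\varphi(z)\varphi(2O-z)$. So $Q$ has degree $a$, and its roots are the values of $X$ at the zeros of $\varphi$. By Step 2 they have size $O(N^4)$. By Lemma \ref{Loc}, $\supp x\subset Z$ and $|Z|\le a\le m_0+1$.

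After scaling, use (c) to approximate the roots to within $N^{-10}$. The map $\wp$ has at most quadratic branching. So its inverse, defined up to sign and modulo $\Z+i\Z$, is H\"older continuous with exponent $1/2$. By (d), for each root $\wp(z)$ we obtain $\pm z$ to within $O(N^{-5})$. Round both points $O\pm z$ to the nearest $P_v$ on the curve. For large $N$, this gives a set of at most $2a$ points $v$ that contains $Z$.

For these $v$, the addition law gives $X(P_v)$ and $Y(P_v)$ exactly, in $O(1)$ operations each. It uses a table of $\wp$ and $\wp'$ at the $O(N)$ points $z_0-O+\omega/N$ and $i\tau/N$, $\tau\neq0$. A multipoint evaluation of $Q$ then selects $Z$.

\step{4} The exponents $l<|Z|$ satisfy $2l\le N$, so $\Lambda(X^l)$ is known. The nodes $X(P_v)$ are distinct. By (\ref{Lam}) and (a), we recover the $\mu_v$, with $\mu_v=0$ outside $\supp x$. By (\ref{ev}) and (\ref{Lam}),
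\[
\mu_vh_0(P_v)=x_v\kappa_\tau\Theta_0(P_v)=x_v[\pi(v)S][0]=x_vS[\tau].
\]
The $N$ coefficients of $h_0$ in the monomial basis depend only on $N$. So two multipoint evaluations give all the $h_0(P_v)$, and hence $x$.

\smallskip
Each step takes $\Ot(N)$ operations, and only $O(N)$ precomputed constants are used. Theorem \ref{Exact} is proved.

\end{document}
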